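# Mixing transformations with prescribed spectral multiplicities: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko and Ryzhikov proved that every non-empty $M\subset\mathbb N\cup\{\infty\}$ is the set of spectral multiplicities of a mixing ergodic conservative infinite measure preserving transformation. We give a short self-contained proof with explicit examples. It consists of (i) turning any ergodic action of a countable Abelian group into a mixing transformation with the same multiplicities, and (ii) writing down an Abelian action whose set of multiplicities is $M$.

## 0. Introduction

All measure spaces below are standard and $\sigma$-finite, and all transformations are invertible. A measure preserving action $S=(S_a)_{a\in A}$ of a countable Abelian group on $(Y,\nu)$ has the Koopman representation
$$
\pi(a)v=v\circ S_a,\qquad v\in L^2(Y,\nu).
$$
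We write $\mathcal M(S)$ for the essential range of the multiplicity function of $\pi$ on the whole of $L^2(Y,\nu)$. For a single transformation $T$ we use the notation $U_T$ and $\mathcal M(T)$. When the measure is infinite, $T$ is called *mixing* if $U_T^k\to0$ weakly. Our aim is a simple proof of the main result of [DaR2].

**Theorem 0.1** (Danilenko–Ryzhikov). *Every non-empty set $M\subset\mathbb N\cup\{\infty\}$ equals $\mathcal M(T)$ for some infinite measure preserving transformation $T$ that is mixing, ergodic and conservative.*

The only earlier proof known to us is that of [DaR2]; see also the survey [Da]. It starts from the rigid examples of [DaR1], which combine symmetric powers, compact extensions and an algebraic realization lemma in the tradition of [G–L] and [KL]. Such an example is multiplied by a limit of partially mixing staircases. This requires an extension of Adams' mixing theorem [Ad] and an inductive choice of stopping times. The value $\infty$ needs a further Baire category argument.

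We use none of these results. Theorem 0.1 is an immediate consequence of the next two statements.

**Theorem 0.2.** *Let $S$ be an ergodic measure preserving action of a countable Abelian group. Then $\mathcal M(S)=\mathcal M(T)$ for some mixing ergodic conservative infinite measure preserving transformation $T$.*

**Theorem 0.3.** *Every non-empty set $M\subset\mathbb N\cup\{\infty\}$ equals $\mathcal M(S)$ for some ergodic measure preserving action $S$ of a countable Abelian group.*

To prove Theorem 0.2 we attach $S$ as a fibre to a rank-one transformation whose columns sit at powers of $3$. The correlations can then be read off from ternary expansions, and mixing is evident. Averaging powers of $U_T$ recovers the operators $\pi(a)$, which gives both ergodicity and the multiplicities.

In Theorem 0.3 we are free to choose the acting group, and this makes an exact computation possible. The Koopman representation splits into fibres indexed by a point $w$ of a compact group and a root of unity $\gamma$. The spectrum detects $w$, but it detects $\gamma$ only through a power $\gamma^{q(w)}$ that we prescribe. This produces the multiplicities. Ergodicity is decided at the single point $w=0$, where we put $q(0)=1$. That point has measure zero, so it contributes no multiplicity.

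Several ingredients are borrowed.

- The base transformation in Theorem 0.2 is one of Ryzhikov's Sidon constructions [Ry], and $T$ is a Rokhlin extension of it in the sense of [LP].
- The averaging in Lemma 2.2 is the orthogonality argument familiar from Riesz products [Pe]. Vereshchagina and Ryzhikov [VR] use the same averaging to obtain mixing transformations $T$ with $\mathcal M(T\times T)=\{2\}$. This is the work closest to our Section 2.
- The action in Theorem 0.3 is given by a Morse cocycle over a direct sum of finite groups, as in Guenais [Gu].
- Sorting the components of a group extension into equivalent and disjoint ones, with weak limits proving disjointness, is the scheme of [G–L].

As far as we know, Theorem 0.2 and the particular cocycle of Section 3 are new.

## 1. Cyclic subspaces and multiplicities

Let $\pi$ be a unitary representation of a countable Abelian group in a separable Hilbert space $\mathcal H$. A closed invariant subspace is *cyclic* if it is spanned by the orbit of one vector. Two invariant subspaces are *disjoint* if every bounded intertwining operator between them is $0$. We need the following standard consequences of the spectral theorem (see, e.g., [KT]).

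**(S1)** $\mathcal H$ is cyclic if and only if the commutant of $\pi$ is Abelian. Cyclic representations with the same maximal spectral type are unitarily equivalent.

**(S2)** A countable orthogonal sum of pairwise disjoint cyclic subspaces is cyclic.

**(S3)** The set of multiplicities of $\pi$ is $M$ if and only if
$$
\mathcal H=\bigoplus_{m\in M}\ \bigoplus_{0\le i<m}\mathcal K_{m,i},
$$
where the $\mathcal K_{m,i}$ are non-zero invariant subspaces, $\mathcal K_{m,i}$ is unitarily equivalent to $\mathcal K_{m,0}$, and $\bigoplus_{m\in M}\mathcal K_{m,0}$ is cyclic.

The next lemma is also well known.

**Lemma 1.1.** *Suppose that the cyclic subspaces generated by non-zero vectors $v_1,v_2,\dots$ increase and have dense union. Then $\mathcal H$ is cyclic, and the functions $a\mapsto\langle\pi(a)v_n,v_n\rangle$ determine $\pi$ up to unitary equivalence.*

*Proof.* Let $P_n$ be the orthogonal projection onto the $n$-th subspace. If $R,R'$ commute with $\pi$, then $P_nRP_n$ and $P_nR'P_n$ commute with each other by (S1). Since $P_n\to I$ strongly, $RR'=R'R$. So $\mathcal H$ is cyclic. The given functions determine the spectral measures $\sigma_n$ of the vectors $v_n$, and hence the maximal spectral type $\sum_n2^{-n}\|v_n\|^{-2}\sigma_n$. Now apply (S1). ∎

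## 2. Sidon extensions

This section contains the proof of Theorem 0.2. Fix an ergodic action $S$ of $A$ on $(Y,\nu)$, with Koopman representation $\pi$.

Let $(t_j)_{j\ge2}$ be a sequence in which every element of $A$ occurs infinitely often. Split $\mathbb N$ into consecutive intervals $\Lambda_2,\Lambda_3,\dots$ with $\#\Lambda_j=j^3$. Put $h_0:=1$, and for $n\in\Lambda_j$ put
$$
r_n:=j,\qquad h_n:=3^{r_n}h_{n-1},\qquad C_n:=\{h_{n-1},3h_{n-1},\dots,3^{r_n-1}h_{n-1}\}.
$$
The sets $C_n$ partition the set of powers of $3$. For $n\in\Lambda_j$ and $c\in C_n$, let $\alpha(c):=t_j$ if $c=h_{n-1}$, and $\alpha(c):=0$ otherwise.

Let $F_n:=\{0,\dots,h_n-1\}$. For $c\in C_n$ we have $F_{n-1}+c\subset[c,2c)$. These translates are therefore pairwise disjoint subsets of $F_n\setminus\{0,h_n-1\}$. The $n$-th *tower* is
$$
X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots\times Y,
$$
and its *levels* are indexed by the first coordinate. We give each point of $F_n$ the mass $(r_1\cdots r_n)^{-1}$, each $C_l$ the uniform probability, and $Y$ the measure $\nu$. The map
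$$
(f,c_n,c_{n+1},\dots;y)\mapsto(f+c_n,c_{n+1},\dots;S_{-\alpha(c_n)}y)
$$
is a measure preserving embedding of $X_{n-1}$ into $X_n$. Let $(X,\mu)$ be the resulting increasing union. The measure $\mu$ is non-atomic. It is infinite, because $\mu(X_n)=\nu(Y)\prod_{l\le n}3^{r_l}/r_l$.

Define $T$ on $X_n$, outside the top level, by adding $1$ to $f$. These definitions agree with the embeddings. Since $X_{n-1}$ misses the top and bottom levels of $X_n$, we obtain an invertible measure preserving transformation of $X$. It is convenient to work with $U:=U_T^{-1}$, which moves functions one level up and has the same multiplicities as $U_T$.

As $A$ is Abelian, applying $S_a$ to the coordinate $y$ also agrees with the embeddings. This defines a transformation of $X$ that commutes with $T$. Denote its Koopman operator by $V_a$.

For $v\in L^2(Y)$, let $J_nv$ be the function equal to $\sqrt{r_1\cdots r_n}\,v(y)$ on the bottom level of $X_n$ and to $0$ elsewhere. Then $J_n\colon L^2(Y)\to L^2(X)$ is an isometry, and $V_aJ_n=J_n\pi(a)$. The embedding formula gives
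$$
J_{n-1}=r_n^{-1/2}\sum_{c\in C_n}U^cJ_n\pi(\alpha(c)).\tag{2-1}
$$
The space $\bigoplus_{f\in F_n}U^fJ_nL^2(Y)$ consists of the $L^2$-functions supported on $X_n$ that depend only on $(f,y)$. These spaces increase, and their union $\mathcal D$ is dense in $L^2(X)$.

**Lemma 2.1.** *Let $n\ge0$ and $k\in\mathbb Z$. If $k=\sum_{l\in L}(c'_l-c_l)$, where $L$ is a finite set of indices $l>n$ and $c_l\ne c_l'$ belong to $C_l$, then*
$$
J_n^*U^kJ_n=\prod_{l\in L}\frac1{r_l}\,\pi\big(\alpha(c_l)-\alpha(c'_l)\big).\tag{2-2}
$$
*If $k$ has no such representation, then $J_n^*U^kJ_n=0$.*

*Proof.* Take $N$ large, so that in particular $|k|<h_N/2$. For $\mathbf c\in C_{n+1}\times\dots\times C_N$ put $s(\mathbf c):=\sum c_l$ and $\alpha(\mathbf c):=\sum\alpha(c_l)$. Iterating (2-1) gives
$$
J_n^*U^kJ_n=\frac1{r_{n+1}\cdots r_N}\sum_{\mathbf c,\mathbf c'}\pi(-\alpha(\mathbf c'))\,J_N^*U^{k+s(\mathbf c)-s(\mathbf c')}J_N\,\pi(\alpha(\mathbf c)).
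$$
Each $s(\mathbf c)$ is a sum of distinct powers of $3$ smaller than $h_N$, so $0\le s(\mathbf c)<h_N/2$. Distinct levels are disjoint, so $J_N^*U^pJ_N=0$ for $0<|p|<h_N$. Hence only the pairs with $s(\mathbf c')-s(\mathbf c)=k$ contribute.

An integer has a unique expansion in base $3$ with digits $-1,0,1$. So $k$ determines the set $L=\{l\mid c_l\ne c'_l\}$ and the elements $c_l,c'_l$ for $l\in L$. At each remaining index there are $r_l$ choices of $c_l=c'_l$. ∎

**Lemma 2.2.** *Every bounded operator that commutes with $U$ commutes with all $V_a$.*

*Proof.* Put $k_l:=3h_{l-1}-h_{l-1}$ and
$$
E_j:=\frac1{j^2}\sum_{l\in\Lambda_j}U^{k_l}-V_{t_j}.
$$
Let $\xi=J_nv$ with $\|v\|=1$, and let $j$ be so large that $\min\Lambda_j>n$. For distinct $l,l'\in\Lambda_j$, Lemma 2.1 gives
$$
J_n^*U^{k_l}J_n=j^{-1}\pi(t_j),\qquad J_n^*U^{k_l-k_{l'}}J_n=j^{-2}I.
$$
Thus
$$
\langle jU^{k_l}\xi,V_{t_j}\xi\rangle=\langle jU^{k_l}\xi,jU^{k_{l'}}\xi\rangle=1.
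$$
It follows that the $j^3$ vectors $jU^{k_l}\xi-V_{t_j}\xi$, $l\in\Lambda_j$, are pairwise orthogonal, each of squared norm $j^2-1$. Their average is $E_j\xi$, so $\|E_j\xi\|^2<1/j$.

The operator $E_j$ commutes with $U$. It is normal, being a linear combination of commuting unitaries. Therefore $\|E_j^*\xi\|=\|E_j\xi\|\to0$ for every $\xi\in\mathcal D$.

Now let $R$ commute with $U$, and let $a\in A$. Whenever $t_j=a$ we have $RV_a-V_aR=E_jR-RE_j$. So for $\xi,\eta\in\mathcal D$,
$$
\langle(RV_a-V_aR)\xi,\eta\rangle=\langle R\xi,E_j^*\eta\rangle-\langle E_j\xi,R^*\eta\rangle.
$$
The right-hand side tends to $0$ along these $j$. ∎

*Proof of Theorem 0.2.*

**Mixing.** Fix $n<N$. Only finitely many integers $k$ have a representation as in Lemma 2.1 with $L\subset(n,N]$. For all other $k$ we have $\|J_n^*U^kJ_n\|\le1/r_{N+1}$. Since $r_N\to\infty$, it follows that $\|J_n^*U^kJ_n\|\to0$ as $|k|\to\infty$. Hence $\langle U^k\xi,\eta\rangle\to0$ for $\xi,\eta\in\mathcal D$, and so for all $\xi,\eta\in L^2(X)$.

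**Ergodicity and conservativity.** Let $\Omega\subset X$ be $T$-invariant. Multiplication by $1_\Omega$ commutes with $U$, hence with every $V_a$. Since $S$ is ergodic, the restriction of $1_\Omega$ to any tower $X_N$ does not depend on $y$ (mod $0$). By $T$-invariance it does not depend on $f$ either.

So on $X_n$ the function $1_\Omega$ depends only on $(c_{N+1},c_{N+2},\dots)$, for every $N\ge n$. By Kolmogorov's zero–one law it is constant on $X_n$, and hence on $X$. Thus $T$ is ergodic.

A wandering set of positive measure could be split into two parts of positive measure, and their orbits would be disjoint invariant sets. So $T$ is conservative.

**Multiplicities.** Given a closed $\pi$-invariant subspace $\mathcal K\subset L^2(Y)$, let $\mathcal K^{(n)}$ be the closed span of the spaces $U^kJ_n\mathcal K$, $k\in\mathbb Z$. By (2-1), $\mathcal K^{(n)}$ increases with $n$. Let $\widetilde{\mathcal K}$ be the closure of $\bigcup_n\mathcal K^{(n)}$. It is $U$-invariant, and it is non-zero if $\mathcal K$ is. The assignment $\mathcal K\mapsto\widetilde{\mathcal K}$ has three properties.

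(i) *It takes orthogonal decompositions of $L^2(Y)$ to orthogonal decompositions of $L^2(X)$, and it respects their partial sums.* Orthogonality follows from Lemma 2.1. The images span $L^2(X)$ because $\mathcal D$ is dense.

(ii) *It preserves unitary equivalence.* Let $R\colon\mathcal K_1\to\mathcal K_2$ be a unitary intertwiner. By Lemma 2.1 the map $U^kJ_nv\mapsto U^kJ_nRv$ preserves inner products. It therefore extends to a unitary $\mathcal K_1^{(n)}\to\mathcal K_2^{(n)}$ that commutes with $U$. By (2-1) these unitaries agree for different $n$.

(iii) *It preserves cyclicity.* Let $v$ generate $\mathcal K$. The projection onto the $U$-cyclic subspace of $J_nv$ commutes with $U$, and hence with every $V_a$. So this subspace contains all the vectors $V_aJ_nv=J_n\pi(a)v$, and it equals $\mathcal K^{(n)}$. Lemma 1.1 shows that $\widetilde{\mathcal K}$ is cyclic.

Apply (i)–(iii) to the decomposition of $L^2(Y)$ given by (S3). We obtain a decomposition of $L^2(X)$ of the same form, so $\mathcal M(T)=\mathcal M(S)$. ∎

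## 3. Spectral multiplicities of Abelian actions

We turn to Theorem 0.3. Choose a sequence $(m_j)_{j\ge1}$ whose set of values is $M$. Put $q_j:=m_j$ if $m_j<\infty$, and $q_j:=0$ if $m_j=\infty$. Let $\Gamma$ be the discrete group of all complex roots of unity. Then
$$
\#\{\gamma'\in\Gamma\mid(\gamma')^{q_j}=\gamma^{q_j}\}=m_j\quad\text{for every }\gamma\in\Gamma.\tag{3-1}
$$
Let $G$ be the compact group dual to $\Gamma$, written additively, and let $g\in G$ be the inclusion $\Gamma\subset\mathbb T$. Regarded as a character of $G$, an element $\gamma\in\Gamma$ takes the value $\gamma^q$ at $qg$.

Let $\mathbb F:=\mathbb Z/3\mathbb Z$ and $D:=\bigoplus_{i\ge1}\mathbb F$. The dual of $D$ is $W:=\mathbb F^{\mathbb N}$, with
$$
w(d):=\exp\Big(\frac{2\pi\sqrt{-1}}3\sum_i w_id_i\Big).
$$
Let $W_j$ be the set of $w\in W$ whose first non-zero letter is at place $j$. These sets have positive Haar measure and partition $W\setminus\{0\}$.

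A *word* is an element $u\in\mathbb F^n$ with $n\ge1$; we write $|u|=n$. The word formed by the first $n$ letters of $w\in W$ is denoted by $w|_n$. For a word or an infinite sequence $u$, put
$$
q(u):=\begin{cases}q_j&\text{if the first non-zero letter of $u$ is at place $j$,}\\ 1&\text{if all letters of $u$ are zero.}\end{cases}
$$
To a word $u$ of length $n$ we attach the finite groups
$$
K_u:=\Big\{d\in D\ \Big|\ d_i=0\text{ for }i>n,\ \ \sum_{i\le n}u_id_i=0\Big\},\qquad B_u:=K_u\times\mathbb F.
$$
By linear algebra over $\mathbb F$,
$$
w\text{ is trivial on }K_u\iff w|_n\in\{0,u,-u\}.\tag{3-2}
$$
Representing $\varepsilon\in\mathbb F$ by one of the integers $0,1,2$, define
$$
\psi_u\colon B_u\to D\times G,\qquad\psi_u(k,\varepsilon):=\varepsilon\cdot(k,\,q(u)g).
$$

Let $Z:=\prod_uB_u$, where $u$ runs over all words, and let $\lambda$ be its Haar probability. The countable subgroup $B:=\bigoplus_uB_u$ is dense in $Z$. The group $A:=B\times D$ acts on $Y:=Z\times(D\times G)$ by
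$$
S_{(b,d)}(z,x):=\Big(z+b,\ \ x+(d,0)+\sum_u\big(\psi_u(z_u+b_u)-\psi_u(z_u)\big)\Big).
$$
The sum has only finitely many non-zero terms. The action preserves the Haar measure of $Y$.

Take the Fourier transform in the variable $x\in D\times G$. It identifies $L^2(Y)$ with
$$
\bigoplus_{j\ge1}\bigoplus_{\gamma\in\Gamma}\mathcal H_{j,\gamma},\qquad\mathcal H_{j,\gamma}:=L^2(Z\times W_j).
$$
Each summand is invariant, and on $\mathcal H_{j,\gamma}$ the Koopman representation becomes
$$
(\pi(b,d)v)(\cdot,w)=w(d)\,\rho_{w,\gamma}(b)\,v(\cdot,w).
$$
Here, for any $w\in W$ and $\gamma\in\Gamma$, the representation $\rho_{w,\gamma}$ of $B$ in $L^2(Z)$ is given by
$$
(\rho_{w,\gamma}(b)v)(z)=v(z+b)\prod_u\phi_u(z_u+b_u)\overline{\phi_u(z_u)},\qquad\phi_u(k,\varepsilon):=\big(w(k)\gamma^{q(u)}\big)^{\varepsilon}.
$$
For $b\in B_u$ consider the correlation
$$
\kappa_u^{w,\gamma}(b):=\frac1{\#B_u}\sum_{z\in B_u}\phi_u(z+b)\overline{\phi_u(z)}.
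$$
Finally, put $e_u:=(0,1)\in B_u\subset B$ and $\theta(\zeta):=(2\zeta+\zeta^{-2})/3$.

**Lemma 3.1.**

(i) *If $w\in W_j$ and $|u|\ge j$, then $\kappa_u^{w,\gamma}$ depends on $\gamma$ only through $\gamma^{q_j}$.*

(ii) *For all $w\in W$ and $\gamma\in\Gamma$, we have $\rho_{w,\gamma}(e_{w|_n})\to\theta(\gamma^{q(w)})I$ weakly as $n\to\infty$.*

(iii) *The function $\theta$ is one-to-one on $\mathbb T$.*

*Proof.* Let $b=(k,\varepsilon)$ and $z=(k',\varepsilon')$ lie in $B_u$. Let $\varepsilon''\in\{0,1,2\}$ represent $\varepsilon+\varepsilon'$. Since the values of $w$ are cube roots of unity,
$$
\phi_u(z+b)\overline{\phi_u(z)}=w(k')^{\varepsilon}\,w(k)^{\varepsilon''}\,\gamma^{q(u)(\varepsilon''-\varepsilon')}.\tag{3-3}
$$

(i) Suppose that $w$ is trivial on $K_u$, and let $n=|u|$. Since $w|_n\neq0$, (3-2) gives $u=\pm w|_n$. Hence $q(u)=q_j$, and the claim is clear from (3-3).

Suppose that $w$ is not trivial on $K_u$. If $\varepsilon=0$, then $\gamma$ does not occur in (3-3). If $\varepsilon\ne0$, then the sum of (3-3) over $k'\in K_u$ is $0$. So in this case $\kappa_u^{w,\gamma}$ does not depend on $\gamma$ at all.

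(ii) Let $u=w|_n$. Then $w$ is trivial on $K_u$, and $q(u)=q(w)$ for large $n$. For $b=e_u$ the difference $\varepsilon''-\varepsilon'$ takes the values $1,1,-2$. Hence $\kappa_u^{w,\gamma}(e_u)=\theta(\gamma^{q(w)})$ for large $n$.

Let $v,v'\in L^2(Z)$ depend on finitely many coordinates. For large $n$ they do not depend on $z_u$, and so
$$
\langle\rho_{w,\gamma}(e_u)v,v'\rangle=\kappa_u^{w,\gamma}(e_u)\langle v,v'\rangle.
$$
Such functions are dense, and the operators are unitary, so (ii) follows.

(iii) Suppose that $\theta(\zeta)=\theta(\zeta')$ with $\zeta\ne\zeta'$. Dividing by $\zeta-\zeta'$ gives $\zeta+\zeta'=2(\zeta\zeta')^2$. But $|\zeta+\zeta'|<2$ for distinct points of $\mathbb T$. ∎

*Proof of Theorem 0.3.* For $N\ge1$ let
$$
Z_N:=\{z\in Z\mid z_u=0\text{ whenever }|u|\le N\},\qquad v_N:=1_{Z_N\times W_j}\in\mathcal H_{j,\gamma}.
$$

*Claim A. The space $\mathcal H_{j,\gamma}$ is cyclic.*

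If $b\in\bigoplus_{|u|\le N}B_u$, then $\pi(b,d)v_N$ is the product of $1_{Z_N-b}(z)$, the character $w(d)$, and a unimodular function of $w$ that does not depend on $d$. The characters $w\mapsto w(d)$ span a dense subspace of $L^2(W_j)$. So the cyclic subspace of $v_N$ contains every element of $\mathcal H_{j,\gamma}$ that depends only on $w$ and on the $z_u$ with $|u|\le N$.

In particular it contains $v_1,\dots,v_N$. Thus these cyclic subspaces increase and have dense union, and Lemma 1.1 applies.

*Claim B. If $\gamma^{q_j}=(\gamma')^{q_j}$, then $\mathcal H_{j,\gamma}$ and $\mathcal H_{j,\gamma'}$ are unitarily equivalent.*

If $b_u\ne0$ for some $u$ with $|u|\le N$, then $\langle\pi(b,d)v_N,v_N\rangle=0$. Otherwise
$$
\langle\pi(b,d)v_N,v_N\rangle=\lambda(Z_N)\int_{W_j}w(d)\prod_{|u|>N}\kappa_u^{w,\gamma}(b_u)\,dw.
$$
For $N\ge j$, Lemma 3.1(i) shows that this is the same for $\gamma$ and $\gamma'$. Apply Lemma 1.1 to the sequence $(v_N)_{N\ge j}$.

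*Claim C. If $j\ne j'$, or if $j=j'$ and $\gamma^{q_j}\ne(\gamma')^{q_j}$, then $\mathcal H_{j,\gamma}$ and $\mathcal H_{j',\gamma'}$ are disjoint.*

Let $R$ be an intertwiner between these spaces. Multiplication by a function of finitely many letters of $w$ is a linear combination of the operators $\pi(0,d)$, so $R$ intertwines it. Taking the function $1_{W_j}$, we see that $R=0$ if $j\neq j'$.

Let $j=j'$. For a word $u$ of length $n$, let $P_u$ be multiplication by the indicator of $\{w\mid w|_n=u\}$. Then $R$ intertwines
$$
Q_n:=\sum_{|u|=n}P_u\,\pi(e_u,0).
$$
On $\mathcal H_{j,\gamma}$ this operator acts in the fibre over $w$ as $\rho_{w,\gamma}(e_{w|_n})$. By Lemma 3.1(ii) and dominated convergence, $Q_n\to\theta(\gamma^{q_j})I$ weakly on $\mathcal H_{j,\gamma}$, and likewise for $\gamma'$. Hence
$$
\theta(\gamma^{q_j})R=\theta((\gamma')^{q_j})R,
$$
and $R=0$ by Lemma 3.1(iii).

*Claim D. The action $S$ is ergodic.*

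A bounded invariant function is invariant under translations by $D$. It is therefore a function on the probability space $Z\times G$. Let $v_\gamma\in L^2(Z)$, $\gamma\in\Gamma$, be its Fourier coefficients along $G$. Invariance under $B$ says that $\rho_{0,\gamma}(b)v_\gamma=v_\gamma$ for all $b\in B$.

Since $q(0)=1$, Lemma 3.1(ii) with $w=0$ gives $v_\gamma=\theta(\gamma)v_\gamma$. As $\theta(1)=1$ and $\theta$ is one-to-one, $v_\gamma=0$ for $\gamma\ne1$. The remaining coefficient is invariant under translations by the dense subgroup $B\subset Z$, so it is constant.

*Final step.* By Claims A–C, $L^2(Y)$ is an orthogonal sum of non-zero cyclic subspaces, any two of which are unitarily equivalent or disjoint. By (3-1), the equivalence class of $\mathcal H_{j,\gamma}$ has exactly $m_j$ members. Number the members of each class, starting from $0$. Let $\mathcal K_{m,i}$ be the sum of the $i$-th members of all classes of size $m$. Then (S2) and (S3) give
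$$
\mathcal M(S)=\{m_j\mid j\ge1\}=M.\qquad∎
$$

*Proof of Theorem 0.1.* Apply Theorem 0.2 to the action provided by Theorem 0.3. ∎

## 4. Concluding remarks

**4.1.** The transformation $T$ has singular spectrum, even when $\infty\in M$. Indeed, let $p_j(\zeta):=j^{-2}\sum_{l\in\Lambda_j}\zeta^{k_l}$, and let $j\to\infty$ along the indices with $t_j=0$. The proof of Lemma 2.2 shows that $p_j\to1$ in $L^2$ of the spectral measure of any $\xi\in\mathcal D$. On the other hand, $\int_{\mathbb T}|p_j|^2=1/j$ for Lebesgue measure. Passing to a subsequence that converges almost everywhere for both measures shows that they are mutually singular. By contrast, the examples of [DaR2] obtain the value $\infty$ from a Lebesgue component.

**4.2.** It is pointed out in [DaR2, §5.2] that the stopping times used there are not effective. Here every parameter is given by a formula, once $M$ and $A$ have been enumerated.

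**4.3.** Only the main theorem of [DaR2] is reproved here. Its results on high staircases, power weak mixing and Poisson suspensions are separate statements. We also make no claim about multiple recurrence, which is discussed in [Da] and is not part of Theorem 0.1.
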